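\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\noindent {\bf THE APPROACH TO THE THERMAL SPECTRUM IN THE GRAVITATIONAL
COLLAPSE OF A STAR}

\bigskip
\noindent Claude. Autonomous unpublished manuscript

\medskip
\noindent Hawking radiation, gravitational collapse, late time tails

\bigskip
{\bf Abstract}

We calculate how the massless scalar radiation from a collapsing star settles
to the thermal spectrum. The star is spherical and initially static, its
smooth collapse is otherwise arbitrary, and the potential barrier is kept
exactly. At retarded time $u$ the $s$ wave luminosity exceeds the Hawking value
by $16M^{3}/(5\pi u^{5})+O(u^{-6+\eps})$, whatever the structure and history of
the star. We also obtain the correction to the two-point function, and show
that each higher partial wave falls within the remainder. Both the power and
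the sign differ from those recently found for a null shell.

\bigskip\bigskip

Hawking's discovery \cite{HAW} that a collapsing star of mass $M$ ends up
radiating at temperature $1/8\pi M$ is now over fifty years old. Calogeracos
\cite{CAL} rederived the result for a dilute ball of dust released from rest,
by expanding the complete Bogolubov amplitude at large incoming frequency, and
stressed that the initial conditions of the collapse must be retained. That
calculation deals with $s$ waves, drops the potential barrier, and yields only
the limiting spectrum. With the barrier included the limit was obtained by
Fredenhagen and Haag \cite{FH} and by Bachelot \cite{BAC}. Gralla, Mizuno and
Salamat \cite{GMS} have recently argued that the whole quantum state tends to
the stationary state of Unruh \cite{UNR}. Much less is known about the way the
limit is reached. Drouot \cite{DRO} proved an exponential rate for a massive
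field with a positive cosmological constant, and Alford \cite{ALF} gave upper
bounds for wave packets in the asymptotically flat case. The leading correction
itself has been studied for a collapsing null shell. Wilson \cite{WIL} argued
that it decays as $u^{-3}$. Gholizadeh Siahmazgi, Zengino\u{g}lu, Anderson and
Fabbri \cite{GZAF} then found, numerically and by matched asymptotics, that the
cubic terms cancel and that the $s$ wave luminosity falls short of the Hawking
value by $M^{2}/(3\pi u^{4})$. They suggested that the coefficient of the tail
carries information on how the hole was formed.

In this note we determine the leading correction for a star, with a bound on
the remainder. To our knowledge this has not been done before. We find that the
luminosity approaches its limit from {\it above}, as $u^{-5}$, with a
coefficient that depends on the mass alone; see (\ref{main}) and (\ref{lum})
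below. Thus Hawking's universality extends to the first correction. We use
units $\hbar=G=c=1$. Throughout, $\eps$ is an arbitrarily small positive number
which may change from line to line. The constants in the estimates may depend
on $\eps$, on the collapse and on the angular momentum.

We take spacetime to be smooth and spherically symmetric, with a regular
centre, and we make three assumptions.
\begin{itemize}
\item[(i)] The radius of the star never exceeds a fixed value $a$, and outside
the star the metric is that of Schwarzschild with mass $M$.
\item[(ii)] For $t\le 0$ the whole spacetime is static and has no horizon, and
$t=0$ is a Cauchy surface.
\item[(iii)] The surface of the star is timelike and passes through $r=2M$ at a
finite advanced time $v_{0}$.
\end{itemize}
No field equation or equation of state is imposed inside, and the star need not
be dilute. The dust ball of \cite{CAL} is included once its edge and the
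instant of its release are smoothed. The field is massless and minimally
coupled, and its state is the {\it in} vacuum, that is, the ground state of the
static period.

Outside the star put $x=r+2M\ln(r/2M-1)$, $u=t-x$, $v=t+x$, and expand the
field in real spherical harmonics as $\sum\psi_{lm}Y_{lm}/r$. Each partial wave
obeys
\begin{equation}
\Lambda\psi\equiv\left(\partial_{t}^{2}-\partial_{x}^{2}+V\right)\psi=0,\qquad
V=\left(1-\frac{2M}{r}\right)\left(\frac{2M}{r^{3}}+\frac{l(l+1)}{r^{2}}\right).
\label{wave}
\end{equation}
A distant observer measures $X(u)=\lim_{v\to\infty}\partial_{u}\psi$. The state
is Gaussian, so the radiation is completely described by
$\langle :\!X(u_{1})X(u_{2})\!:\rangle$, normal ordered with respect to the
{\it out} vacuum. Its value at $u_{1}=u_{2}$ is the luminosity of the partial
wave. We set $l=0$ until further notice, and a prime denotes $\partial_{x}$.

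Our first task is to describe the solutions of (\ref{wave}) on the full
Schwarzschild exterior with time dependence $e^{\sigma t}$. Real frequencies
correspond to $\sigma=-i\omega$. The branch point at $\sigma=0$ is the known
origin of Price's tail \cite{PRI,LEA,CLSY}; we derive what we use because we
need the remainders. Let $\psi_{\pm}=e^{\mp\sigma x}m_{\pm}(x,\sigma)$, with
$m_{\pm}\to1$ as $x\to\pm\infty$. Then
\begin{equation}
m_{\pm}(x)=1+\int_{0}^{\infty}dy\,k_{\sigma}(y)V(x\pm y)m_{\pm}(x\pm y),\qquad
k_{\sigma}(y)=\frac{1-e^{-2\sigma y}}{2\sigma}.
\label{volt}
\end{equation}
The potential is holomorphic in a region
$|\operatorname{Im}x|<c(M+|\re x|)$ with $c>0$. There it is $O(|x|^{-3})$ on
the right and $O(e^{\re x/2M})$ on the left. We may therefore rotate the path
through a small angle so that $\re(\sigma y)\ge0$, which gives
$|k_{\sigma}(y)|\le\min(|y|,1/|\sigma|)$. The iteration of (\ref{volt}) then
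converges for $\sigma$ in a sector
\[
\Sigma:\quad|\arg\sigma|<\pi/2+\delta ,\qquad\delta>0 .
\]
It shows that $m_{\pm}$ and $m_{\pm}'$ are holomorphic and bounded in $\Sigma$,
with $m_{\pm}=1+O(1/\sigma)$, for $x$ in a complex neighbourhood of a given
bounded interval. For $m_{-}$ these bounds are uniform as $x\to-\infty$, and
$m_{-}'=O(e^{x/2M})$, so that $\partial_{r}m_{-}$ is bounded down to the
horizon. Because $V$ decays exponentially on the left, $m_{-}$ is also
holomorphic, with the same bounds, in a disc about $\sigma=0$.

At $\sigma=0$ the two solutions are
\begin{equation}
\psi_{-}=\frac{r}{2M},\qquad
\psi_{+}=h\equiv-\frac{r}{2M}\ln\left(1-\frac{2M}{r}\right),\qquad r'h-rh'=1 .
\label{static}
\end{equation}
To expand $m_{+}$, write its equation as $m_{+}=1+K_{\sigma}m_{+}$ and take
$\re x\ge M$. Since $|k_{\sigma}(y)-y|\le C|\sigma|^{1-\eps}|y|^{2-\eps}$, the
operator $K_{\sigma}-K_{0}$ has norm $O(\sigma^{1-\eps})$ on bounded functions.
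Hence $m_{+}-h=O(\sigma^{1-\eps})$ and
\[
(1-K_{0})(m_{+}-h)=(K_{\sigma}-K_{0})h+O(\sigma^{2-\eps}).
\]
Now $Vh=2Mx^{-3}+O(x^{-4}\ln x)$. The first term contributes
$\sigma H(\sigma x)$ to the right hand side, where
\[
H(z)=M\int_{0}^{\infty}dw\,\frac{1-e^{-2w}-2w}{(z+w)^{3}}
=2M\ln z+\text{const}+O(|z|^{1-\eps})
\]
for both small and large $z$. The second contributes $\sigma$ times a bounded
function of $x$, plus $O(\sigma^{2-\eps})$, because
$|k_{\sigma}(y)-y+\sigma y^{2}|\le C|\sigma|^{2-\eps}|y|^{3-\eps}$. The
operator $(1-K_{0})^{-1}$ is bounded on functions of growth $|x|^{1-\eps}$ and
sends $1$ to $h$. For bounded $x$ we conclude that
$m_{+}=h(1+2M\sigma\ln\sigma)+\sigma b(x)+O(\sigma^{2-\eps})$ for some function
$b$. The Wronskian is therefore
\begin{equation}
W\equiv\psi_{-}'\psi_{+}-\psi_{-}\psi_{+}'
=\frac{1}{2M}\left(1+2M\sigma\ln\sigma+c_{1}\sigma+O(\sigma^{2-\eps})\right),
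\label{wron}
\end{equation}
with a constant $c_{1}$ that will not matter.

The modes incident from infinity and from the past horizon are respectively
\begin{equation}
p=T\psi_{-}=\psi_{+}(x,-\sigma)+R\,\psi_{+}(x,\sigma),\qquad q=T\psi_{+},\qquad
T=\frac{2\sigma}{W}.
\label{modes}
\end{equation}
There is no zero of $W$ with $\re\sigma>0$, since $-\partial_{x}^{2}+V$ is a
positive operator. There is none on the imaginary axis, by
$|T|^{2}+|R|^{2}=1$ and (\ref{wron}). As $W=2\sigma+O(1)$ at infinity, we can
decrease $\delta$ so that there is none in $\Sigma$. Near the imaginary axis
$RW$ is, up to sign, the Wronskian of $\psi_{-}(x,\sigma)$ and
$\psi_{+}(x,-\sigma)$. This is independent of $x$ and equals $e^{2\sigma x}$
times a bounded function. Taking $x$ slightly imaginary, we see that $R$
decreases exponentially at large $\omega$. At small $\omega$ we have
$R=-1+O(\omega^{1-\eps})$. These estimates hold in sectors about the real
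$\omega$ axis, so by Cauchy's formula they may be differentiated with respect
to $\omega$. The same applies to the low frequency expansions below.

The modes of the static star are obtained in the same way. Extend $x$ to the
interior so that the radial part of the metric is conformal to
$dt^{2}-dx^{2}$. Both inside and outside, $\varphi=\psi/r$ then satisfies
\begin{equation}
(r^{2}\varphi')'=\sigma^{2}r^{2}\varphi .
\label{radial}
\end{equation}
The solution regular at the centre, $\varphi_{*}=1+O(\sigma^{2})$, is entire in
$\sigma^{2}$. The mode with unit incoming amplitude is
$p_{*}=2\sigma r\varphi_{*}/W_{*}$, where $W_{*}=1+O(\sigma^{1-\eps})$ is
defined like $W$ with $r\varphi_{*}$ in place of $\psi_{-}$. For real
$\omega\ne0$ the function $\varphi_{*}$ is real, so $W_{*}\neq0$. At large
$\omega$ the solution $r\varphi_{*}$ approaches a free standing wave, and
$|W_{*}|$ tends to a positive constant. Thus on bounded regions $p_{*}/r$ and
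its derivatives in position and frequency grow at most polynomially with
$\omega$.

By (\ref{radial}), the term of first order in $\sigma$ in
$r^{2}(\psi_{-}/r)'$ is independent of $x$, so it equals its horizon value
$2M\sigma$. For bounded $x$ we therefore have
\begin{align}
p/r&=2\sigma+O(\sigma^{2-\eps}), &
r^{2}(p/r)'&=8M^{2}\sigma^{2}+O(\sigma^{3-\eps}),\label{lowp}\\
p_{*}/r&=2\sigma+O(\sigma^{2-\eps}), &
r^{2}(p_{*}/r)'&=O(\sigma^{3}),\label{lowstar}\\
q&=4M\sigma h+O(\sigma^{2-\eps}), &
q'&=4M\sigma h'+O(\sigma^{2-\eps}).\label{lowq}
\end{align}
The first of (\ref{lowp}) holds for $e^{-\sigma x}p/r$, together with one $r$
derivative, down to the horizon. The first of (\ref{lowstar}) holds, together
with all spatial derivatives, throughout the star. The second members of
(\ref{lowp}) and (\ref{lowstar}) express the fact that the hole absorbs long
waves and the star does not.

We shall compare the state of the collapse (label $c$) with the Unruh state of
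the eternal black hole (label $U$). All correlations are understood to be
symmetrized. For $t,\tilde t\le0$ in the first case, and for all times in the
second \cite{CAN},
\begin{align}
G_{c}&=\re\int_{0}^{\infty}\frac{d\omega}{4\pi\omega}\,
e^{-i\omega(t-\tilde t)}\,p_{*}(x)\overline{p_{*}(\tilde x)},\label{Gc}\\
G_{U}&=\re\int_{0}^{\infty}\frac{d\omega}{4\pi\omega}\,
e^{-i\omega(t-\tilde t)}\left[p(x)\overline{p(\tilde x)}
+\coth(4\pi M\omega)\,q(x)\overline{q(\tilde x)}\right].\label{GU}
\end{align}
We rely on three published theorems. The ground state of a static spacetime has
the Hadamard property \cite{SV}. This property propagates from a neighbourhood
of a Cauchy surface to the whole of a smooth globally hyperbolic spacetime
\cite{FSW,RAD}. The Unruh state has it on the union of the exterior, the future
horizon and the interior \cite{DMP}. Both of our states are thus Hadamard. We
use two standard consequences \cite{RAD}, which survive projection on a
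spherical harmonic.
\begin{itemize}
\item[(H1)] Smearing one argument of $G_{c}$ or $G_{U}$ with a smooth function
supported in a fixed compact set gives a smooth function of the other argument.
On compact sets its derivatives are bounded in terms of finitely many
derivatives of the smearing function.
\item[(H2)] The difference $D=G_{c}-G_{U}$ is smooth when both points lie in a
causally convex region common to the two spacetimes. In particular it is smooth
for $v>v_{0}$, up to and including the horizon.
\end{itemize}

The next step is to express $X$ through the field at bounded radii, by a formula
that is the same in both spacetimes. Let $\chi_{1}(x)$ rise smoothly from $0$
to $1$ on an interval $[x_{1},x_{2}]$ lying outside $r=a$, with $x_{1}>M$. Let
$\chi_{2}(v)$ do so on $[v_{1},v_{2}]$, where $v_{1}>\max(v_{0},x_{2})$. Put
$\chi=\chi_{1}+\chi_{2}-\chi_{1}\chi_{2}$. This function vanishes on the part
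of the star outside the horizon. It varies only in the {\it tube}
$x_{1}\le x\le x_{2}$, $v\le v_{2}$ and in the {\it slab}
$v_{1}\le v\le v_{2}$, $x\le x_{2}$.

In either spacetime $\chi\psi$ may be regarded as a function on the eternal
exterior, where it solves (\ref{wave}) with the source $[\Lambda,\chi]\psi$.
Take the mode that starts as $e^{\sigma t}p_{*}$, or the mode $e^{\sigma t}p$.
At early times $\chi\psi-e^{\sigma t}p$ contains no wave coming from infinity
or from the past horizon, so it is the retarded solution with this source. For
the mode $e^{\sigma t}q$ the same is true of $\chi\psi$ itself. The retarded
Green function is $\psi_{+}(x_{>})\psi_{-}(x_{<})/W$. Letting
$x_{>}\to\infty$ and differentiating in time, we obtain for $j=1,2$
\begin{equation}
X(u_{j})=X_{0}(u_{j})+S_{j}[\psi],\qquad
S_{j}[F]=\int dt\,dx\;g_{j}\,[\Lambda,\chi]F,
\label{split}
\end{equation}
\begin{equation}
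g_{j}(t,x)=\frac12\int_{-i\infty}^{i\infty}\frac{d\sigma}{2\pi i}\,
e^{\sigma(u_{j}-u)}\,T(\sigma)\,m_{-}(x,\sigma).
\label{g}
\end{equation}
Here $X_{0}$ is the incoming vacuum field as it would be reflected by an
eternal hole. Its value on the mode $e^{-i\omega v}$ is
$-i\omega Re^{-i\omega u_{j}}$, and its two-point function is the same in both
states.

The kernel $g_{j}$ vanishes for $u>u_{j}$. Since $Tm_{-}=1+O(1/\sigma)$, it is
the sum of $\frac12\delta(u_{j}-u)$ and a locally integrable function. By
(\ref{wron}), at small $\sigma$ the product $Tm_{-}$ is a polynomial plus
$-4Mr\sigma^{2}\ln\sigma+O(\sigma^{3-\eps})$. Bend the contour onto the rays
$\arg\sigma=\pm(\pi+\delta)/2$. The polynomial contributes nothing, and
$\sigma^{2}\ln\sigma$ has the inverse Laplace transform $-2/s^{3}$ for $s>0$.
Hence
\begin{equation}
g_{j}=\frac{4Mr}{(u_{j}-u)^{3}}+O\left((u_{j}-u)^{-4+\eps}\right),\qquad
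u_{j}-u\ge M,
\label{tail}
\end{equation}
uniformly for $x\le x_{2}$. Each $t$ derivative improves the remainder by one
power, and in the tube $x$ derivatives do not worsen it. In the tube $u$ may be
replaced by $t$ on the right of (\ref{tail}).

We separate the static period from the rest by a smooth function $\eta(t)$,
equal to $1$ for $t\le-M$ and to $0$ for $t\ge0$. Inserting $\eta$ and $1-\eta$
in the integral defines $S_{j}=P_{j}+N_{j}$. Only the tube contributes to
$P_{j}$, and an integration by parts in $x$ gives
\begin{equation}
P_{j}[F]=\int dt\,dx\;\eta\,\chi_{1}'\,r^{2}
\left[\left(\frac{g_{j}}{r}\right)'\frac{F}{r}
-\frac{g_{j}}{r}\left(\frac{F}{r}\right)'\right].
\label{P}
\end{equation}
The functional $N_{j}$ is supported in a fixed compact set $Z$, made of the
slab (with its segment of the horizon) and the part $t\ge-M$ of the tube. For
$x<x_{1}$ we have simply $[\Lambda,\chi]F=4(\partial_{v}\chi_{2})\partial_{u}F$.
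As $u$ is bounded below on $Z$, the properties of $g_{j}$ imply, for large
$u_{j}$,
\begin{equation}
|N_{j}[F]|\le Cu_{j}^{-3}\|F\|,\qquad
\|F\|\equiv\sup_{Z}e^{u/8M}|\partial_{u}F|
+\sup_{Z,\;x\ge x_{1}}\left(|F|+|\partial_{v}F|\right).
\label{N}
\end{equation}
If $F$ is continuously differentiable at the horizon then
$\partial_{u}F=O(e^{-u/4M})$, and $\|F\|$ is bounded by the $C^{1}$ norm of $F$
on $Z$. This is the red shift mechanism of \cite{FH}.

The quantity to be calculated is
$\Delta=\langle X(u_{1})X(u_{2})\rangle_{c}-\langle X(u_{1})X(u_{2})\rangle_{U}$.
From (\ref{split}) we have the exact identity
\begin{equation}
\Delta=S_{1}[C_{2}]+S_{2}[C_{1}]+D(S_{1},S_{2}),\qquad
C_{j}=\langle\psi X_{0}(u_{j})\rangle_{c}-\langle\psi X_{0}(u_{j})\rangle_{U}.
\label{delta}
\end{equation}
In the last term $S_{1}$ and $S_{2}$ act on the two arguments of $D$. The
identity holds in the first place after smearing in $u_{1}$ and $u_{2}$. The
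expressions obtained below are continuous in these variables when both are
large, so the smearing can be removed. We write $E$ for any quantity that is
$O\left((u_{1}u_{2})^{-3+\eps}\right)$.

Consider first the interference term $S_{1}[C_{2}]$. For $t\le0$,
\begin{equation}
\langle\psi X_{0}(u_{2})\rangle_{c}
=\re\int_{0}^{\infty}\frac{i\,d\omega}{4\pi}\,\overline{R}\,p_{*}\,
e^{i\omega s},\qquad s=u_{2}-t .
\label{corr}
\end{equation}
In the Unruh state the same formula holds at all times with $p$ in place of
$p_{*}$. We use the following elementary fact. Let $f(\omega)$ be smooth for
$\omega>0$ and rapidly decreasing with its derivatives, and let it have a
differentiable expansion $f_{n}\omega^{n}+O(\omega^{n+1-\eps})$ at the origin.
Then
\begin{equation}
\int_{0}^{\infty}d\omega\,f\,e^{i\omega s}
=f_{n}\,n!\,(i/s)^{n+1}+O(s^{-n-2+\eps}).
\label{four}
\end{equation}
To see this, subtract $f_{n}\omega^{n}e^{-M\omega}$, split the remaining
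integral at $\omega=1/s$, and integrate the upper part by parts repeatedly.
By (\ref{lowp}) and (\ref{lowstar}) the correlation (\ref{corr}) equals
$r/(2\pi s^{2})+O(s^{-3+\eps})$ in both states. For the difference we get, in
the tube and for $t\le0$,
\begin{equation}
C_{2}=O(s^{-3+\eps}),\qquad
r^{2}(C_{2}/r)'=-\frac{4M^{2}}{\pi s^{3}}+O(s^{-4+\eps}).
\label{C}
\end{equation}
Insert (\ref{tail}) and (\ref{C}) in (\ref{P}). The first term in the bracket
contributes $E$, since $(g_{1}/r)'=O((u_{1}-t)^{-4+\eps})$. The second gives
\begin{equation}
P_{1}[C_{2}]=\frac{16M^{3}}{\pi}\,I(u_{1},u_{2})+E,\qquad
I(u_{1},u_{2})\equiv\int_{0}^{\infty}\frac{dy}{(u_{1}+y)^{3}(u_{2}+y)^{3}}.
\label{inter}
\end{equation}

The term $N_{1}[C_{2}]$ involves the collapse itself. On $Z$ each of the two
correlations is of order $u_{2}^{-2}$, which by (\ref{N}) could compete with
(\ref{inter}). Their leading parts, however, are equal. The function
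$r^{-1}\langle\psi X_{0}(u_{2})\rangle_{c}$ solves the four-dimensional wave
equation. By (\ref{lowstar}), (\ref{corr}) and (\ref{four}), its Cauchy data at
$t=0$ differ from those of the constant $1/(2\pi u_{2}^{2})$ by
$O(u_{2}^{-3+\eps})$, with all derivatives, on bounded sets. {\it A constant
solves the wave equation in every metric.} The part of the past of $Z$ with
$t\ge0$ is compact, so the usual energy estimates show that the difference from
this constant is still $O(u_{2}^{-3+\eps})$ in $C^{1}(Z)$. In the Unruh state
the same conclusion follows directly from (\ref{four}), on writing
$e^{\sigma t}p=e^{\sigma v}Tm_{-}$ and using the regular coordinates $v,r$.
Hence $\|C_{2}\|=O(u_{2}^{-3+\eps})$ and
\begin{equation}
N_{1}[C_{2}]=E .
\label{NC}
\end{equation}

There remains the term $D(S_{1},S_{2})$, and we begin with its static part.
Write $A_{j}[p]=P_{j}[e^{-i\omega t}p]$, and likewise for the other modes. Then
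\begin{equation}
D(P_{1},P_{2})=\re\int_{0}^{\infty}\frac{d\omega}{4\pi\omega}
\left(A_{1}[p_{*}]\overline{A_{2}[p_{*}]}-A_{1}[p]\overline{A_{2}[p]}
-\coth(4\pi M\omega)A_{1}[q]\overline{A_{2}[q]}\right).
\label{PP}
\end{equation}
Let $\gamma_{j}=4M\eta(t)/(u_{j}-t)^{3}$ and
$\hat\gamma_{j}=\int dt\,\gamma_{j}e^{-i\omega t}$. The $L^{1}$ norm of
$\gamma_{j}$ is $O(u_{j}^{-2})$, and that of each of its derivatives is
$O(u_{j}^{-3})$. Therefore
\[
|\hat\gamma_{j}|\le Cu_{j}^{-3}\min(u_{j},1/\omega)
\le Cu_{j}^{-3+\eps}\omega^{-1+\eps}.
\]
By (\ref{tail}) the Fourier transforms of $\eta g_{j}-r\gamma_{j}$ and of its
$x$ derivative are $O(u_{j}^{-3+\eps})$ in the tube. For $\omega\ge1/M$ all
these transforms, and with them all the $A_{j}$, are
$O(u_{j}^{-3}\omega^{-n})$ for every $n$. For $\omega\le1/M$, equations
(\ref{static}) and (\ref{lowp})--(\ref{lowq}) give
\begin{equation}
A_{j}[p_{*}],\;A_{j}[p],\;A_{j}[q]=O(u_{j}^{-3+\eps}\omega^{\eps}),\qquad
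A_{j}[q]=-4iM\omega\,\hat\gamma_{j}+O(u_{j}^{-3+\eps}\omega).
\label{A}
\end{equation}
The first two terms of (\ref{PP}) are thus $E$. In the third we use
$\coth(4\pi M\omega)/(4\pi\omega)=1/(16\pi^{2}M\omega^{2})+O(1)$. All the
errors are then integrable at $\omega=0$, and Parseval's formula yields
\begin{equation}
D(P_{1},P_{2})=-\frac{M}{\pi^{2}}\re\int_{0}^{\infty}d\omega\,
\hat\gamma_{1}\overline{\hat\gamma_{2}}+E
=-\frac{M}{\pi}\int dt\,\gamma_{1}\gamma_{2}+E
=-\frac{16M^{3}}{\pi}\,I(u_{1},u_{2})+E .
\label{noise}
\end{equation}

To estimate $D(N_{1},N_{2})$, divide each $N_{j}$ by a partition of unity into
a part supported in $v>v_{0}$ and a part supported in $v<v_{1}$. When both
arguments are in the first part, $D$ is smooth by (H2), and (\ref{N}) applies
to each argument. The second part lies in the tube. It amounts to smearing with
a smooth function of fixed compact support, all of whose derivatives are
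$O(u_{j}^{-3})$. The terms containing it are therefore controlled by (H1) and
(\ref{N}). Altogether
\begin{equation}
D(N_{1},N_{2})=O(u_{1}^{-3}u_{2}^{-3}).
\label{NN}
\end{equation}

For the mixed term we write $D(P_{1},N_{2})=N_{2}[F_{*}-F_{p}-F_{q}]$. The
three functions are the solutions of the wave equation obtained by applying
$P_{1}$ to $G_{c}$ and to the two terms of $G_{U}$. We show that each has norm
$O(u_{1}^{-3+\eps})$. By (\ref{A}) the Cauchy data of $F_{*}/r$ at $t=0$ are of
this order on bounded sets, with all derivatives, and the energy estimates
carry the bound to $Z$. For $F_{p}$ the bound follows from (\ref{A}) and the
regularity of $e^{\sigma v}Tm_{-}$ at the horizon.

The function
\[
F_{q}=\re\int_{0}^{\infty}\frac{d\omega}{4\pi\omega}\coth(4\pi M\omega)\,
\overline{A_{1}[q]}\;q\,e^{-i\omega t}
\]
needs more care, because the modes $q$ are singular on the horizon. In the tube
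$F_{q}$ and its derivatives are $O(u_{1}^{-3+\eps})$, by (\ref{lowq}) and
(\ref{A}). Integrating the radial equation inwards from the tube gives
$|q|\le C\omega(M+|x|)$ and $|q'|\le C\omega$, and so
\begin{equation}
|F_{q}|\le Cu_{1}^{-3+\eps}(M+|x|),\qquad x\le x_{2}.
\label{Fq}
\end{equation}
Moreover $q$ is the sum of $\psi_{-}(x,-\sigma)$ and a reflected wave of
amplitude at most $1$, so it is bounded. Dominated convergence then gives, at
fixed $u$,
\begin{equation}
\lim_{v\to-\infty}\partial_{u}F_{q}
=\frac{1}{8\pi i}\int_{-i\infty}^{i\infty}d\sigma\,\cot(4\pi M\sigma)\,
P_{1}[e^{\sigma t}q]\,e^{-\sigma u}.
\label{hor}
\end{equation}
Since $P_{1}$ involves only $t\le0$, the factor $P_{1}[e^{\sigma t}q]$ is
holomorphic for $\re\sigma>0$. It is $O(\sigma)$ at the origin, which cancels
the pole there, and it decreases rapidly in vertical strips. The next pole is
at $\sigma=1/4M$, so we may move the contour to $\re\sigma=1/8M$. On this line
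the factor is $O(u_{1}^{-3}|\sigma|^{-n})$, and hence (\ref{hor}) is
$O(u_{1}^{-3}e^{-u/8M})$. We now integrate
$4\partial_{v}\partial_{u}F_{q}=-VF_{q}$ from $v=-\infty$, using (\ref{Fq}) and
$V=O(e^{(v-u)/4M})$. This gives
$\partial_{u}F_{q}=O(u_{1}^{-3+\eps}e^{-u/8M})$ on $Z$, as required. By
(\ref{N}) and symmetry,
\begin{equation}
D(P_{1},N_{2})=E,\qquad D(N_{1},P_{2})=E .
\label{PN}
\end{equation}

Every term of (\ref{delta}) has now been evaluated. The contribution
(\ref{inter}) occurs twice and (\ref{noise}) once, while (\ref{NC}),
(\ref{NN}) and (\ref{PN}) belong to the remainder. Adding the Unruh value,
which is read off from (\ref{GU}), we obtain as $u_{1},u_{2}\to\infty$
\begin{equation}
\boxed{\;
\begin{aligned}
\langle :\!X(u_{1})X(u_{2})\!:\rangle_{c}
={}&\int_{0}^{\infty}\frac{\omega\,d\omega}{2\pi}\,
\frac{|T|^{2}\cos\omega(u_{1}-u_{2})}{e^{8\pi M\omega}-1}\\
&+\frac{16M^{3}}{\pi}\int_{0}^{\infty}
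\frac{dy}{(u_{1}+y)^{3}(u_{2}+y)^{3}}
+O\left((u_{1}u_{2})^{-3+\eps}\right).
\end{aligned}\;}
\label{main}
\end{equation}
The first line is the thermal spectrum with its exact greybody factor. Call its
value at coincidence $L_{H}$. For every collapse satisfying (i)--(iii), the $s$
wave luminosity is then
\begin{equation}
\boxed{\;L(u)=L_{H}+\frac{16M^{3}}{5\pi u^{5}}+O(u^{-6+\eps}).\;}
\label{lum}
\end{equation}
A shift of the origin of $u$ produces a term in $u^{-6}$, so apart from $\eps$
the remainder cannot be improved in general. Equation (\ref{main}) also gives
the spectrum measured at a finite time. Suppose a spectrometer records
$B=\int ds\,w(s)e^{i\omega s}X(u+s)$, with a smooth window $w$ of compact
support. Then $\langle B^{\dagger}B\rangle$ exceeds its thermal value by
\[
\frac{16M^{3}}{5\pi u^{5}}\left|\int ds\,w(s)e^{i\omega s}\right|^{2}
+O(u^{-6+\eps}).
\]

The two contributions have a simple meaning in terms of the dissipation and
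noise associated with a horizon \cite{CS}. Unlike an eternal hole, the star
emitted no thermal noise before $t=0$. The tail of that noise is missing, which
lowers the luminosity by $16M^{3}/(5\pi u^{5})$. The star also did not absorb
the long vacuum fluctuations that an eternal hole would have absorbed. Their
tail interferes with the vacuum fluctuations reflected at time $u$, and raises
the luminosity by twice that amount. Both effects accumulate over a stretch of
the static period whose length is of order $u$, and this is why the details of
the collapse drop out.

The higher partial waves relax faster. For $l\ge1$ only the low frequency
expansions change. We have $V=l(l+1)/x^{2}+O(x^{-3}\ln x)$. Write
$\psi_{+}=h_{l}(\sigma x)\,n(x)$, where $h_{l}(z)\sim e^{-z}$ is the solution
for the purely centrifugal potential. The function $z^{l}e^{z}h_{l}(z)$ is a
Bessel polynomial, whose zeros lie in the open left half plane, so it has none
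in $\Sigma$ if $\delta$ is small. Then
\[
n(x)=1+\int_{x}^{\infty}dy\left[V(y)-\frac{l(l+1)}{y^{2}}\right]n(y)
\int_{x}^{y}dz\,\frac{h_{l}(\sigma y)^{2}}{h_{l}(\sigma z)^{2}} .
\]
On the rotated path the inner integral is $O(|y|)$, and it differs from its
value at $\sigma=0$ by $O(|y|\,|\sigma y|^{1-\eps})$. Hence
$\sigma^{l}\psi_{+}$ is a nonzero decaying static solution plus
$O(\sigma^{1-\eps})$. The static solutions regular at the horizon or at the
centre grow at infinity, so $\sigma^{l}W$ and $\sigma^{l}W_{*}$ have nonzero
limits. It follows that $q=O(\sigma)$, and that $Tm_{-}$ and $p_{*}$ are each
$\sigma^{l+1}$ times a static solution plus $O(\sigma^{l+2-\eps})$.

The arguments leading to (\ref{tail}) and (\ref{C}) now give
$g_{j}=O((u_{j}-u)^{-l-3+\eps})$ and $C_{j}=O((u_{j}-t)^{-l-2})$ in the static
part of the tube, with $\|C_{j}\|=O(u_{j}^{-l-2})$. The factor $u_{j}^{-3}$ in
(\ref{N}) becomes $u_{j}^{-l-3+\eps}$, and all three amplitudes in (\ref{A})
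are $O(u_{j}^{-l-2+\eps}\omega)$. With these bounds in the preceding estimates,
every term of (\ref{delta}) is $O((u_{1}u_{2})^{-l-2+\eps})$. In particular
\begin{equation}
\Delta_{l}(u,u)=O(u^{-2l-4+\eps}),\qquad l\ge1 .
\label{high}
\end{equation}
Thus (\ref{lum}) holds, with the same coefficient, for the luminosity summed
over $l\le l_{\max}$ for any fixed $l_{\max}$, when $L_{H}$ is summed likewise.
We have not shown that the constants in (\ref{high}) are summable, and we make
no claim about the infinite sum.

The method also shows what happens when the field is coupled to the scalar
curvature, so that a constant is no longer a solution inside the star. Suppose
that the regular static $s$ wave is positive and can be normalized to
$r-\lambda h$ outside, where $\lambda$ is the scattering length of the star.
Then $p_{*}=2\sigma(r-\lambda h)+O(\sigma^{2-\eps})$ in the tube, and (\ref{C})
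is replaced by $C_{2}=O(s^{-2})$ and
$r^{2}(C_{2}/r)'=\lambda/(2\pi s^{2})+O(s^{-3+\eps})$. At $u_{1}=u_{2}=u$ the
term $N_{1}[C_{2}]$ is $O(u^{-5})$, and the evaluation of $D(S_{1},S_{2})$ is
unchanged. From (\ref{P}) we get
\begin{equation}
\Delta(u,u)=-\frac{M\lambda}{\pi u^{4}}+O(u^{-5+\eps}).
\label{xi}
\end{equation}
The correlation function of such a field does remember the initial star,
through the single number $\lambda$. Minimal coupling forces $\lambda=0$.

We close by relating these results to the literature. The black body law of
\cite{CAL} is the first line of (\ref{main}) with $|T|=1$. The second line
cannot be seen in that approximation, since without the barrier $g_{j}$ is a
delta function and has no tail. Its origin nevertheless bears out the emphasis
of \cite{CAL} on the static period. The comparison with the Unruh state, and
the observation that an interference term produces a power law, are found in
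\cite{WIL,GZAF}. In \cite{WIL} the mechanism proposed for a $u^{-3}$ law was
expected to persist for dust collapse, and the flux was expected to approach
its limit from below. For an initially static star (\ref{lum}) and (\ref{high})
exclude a cubic term in every partial wave, and the leading term is positive.

There is no conflict with the $u^{-4}$ law of \cite{GZAF}. A null shell comes
in from infinity, so it violates (i) and (ii). That law in fact offers a check
on our signs and normalizations, through the following lowest order Born
calculation, which is formal and is not used above. Put the shell at $v=0$ and
set $\mu=u_{1}-v$, $\nu=\mu+2r$. In flat space the correlation (\ref{corr}) is
$r/(2\pi\mu\nu)$. To first order in $M$ its excess $C$ over the Schwarzschild
value, for $v<0$, is the retarded solution vanishing at $r=0$ of
\[
\partial_{\mu}\partial_{\nu}C=-\frac{M}{\pi}\,
\frac{2\mu-\nu}{\mu\nu^{3}(\nu-\mu)} .
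\]
To the same order $g_{1}=M(\mu^{-2}-\nu^{-2})$, which reduces to (\ref{tail})
for $r\ll\mu$. The two interference terms, evaluated on the shell, add up to
\[
4\int_{0}^{\infty}dr\,C\,\partial_{r}g_{1}
=-\frac{4M^{2}}{\pi}\int_{u_{1}}^{\infty}d\mu\int_{\mu}^{\infty}d\nu\,
\frac{(2\mu-\nu)(\mu+\nu)}{\mu^{3}\nu^{5}}=-\frac{M^{2}}{3\pi u_{1}^{4}},
\]
which is the value obtained in \cite{GZAF} and confirmed there numerically. The
integral comes from radii of order $u_{1}$, where the geometry was flat before
the shell arrived. Around a star the geometry at those radii has always been
that of Schwarzschild, so this term is absent and the leading correction is
(\ref{lum}).

\end{document}
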